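\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,hmargin=26mm,vmargin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\D}{\mathsf D}
\newcommand{\dH}{\dim_{\mathrm H}}
\newcommand{\dP}{\dim_{\mathrm P}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

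\title[Stable random fields with unbounded paths]
{Dimension theorems for stable random fields with unbounded paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute Hausdorff dimensions for moving-average $\alpha$-stable random
fields from $\R^N$ to $\R^d$ whose index $H$ satisfies $\alpha H<N$. This
condition always holds when $N\ge2$, and it makes the paths nowhere bounded,
so we evaluate them by approximate limits. The formulae known for continuous
fields do not persist. The graph has dimension $N+d-H\min\{\alpha,d\}$, and for
$d\ge\alpha$ almost every level set has dimension $N-\alpha H$, however large
$d$ is. More generally, let $E$ be a Borel set of packing dimension greater than
$\alpha H$. Almost surely the field meets every continuous function on $E$, and
for $d\ge\alpha$ the dimensions of its graph and level sets over $E$ are given
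by an intrinsic dimension profile. The proof uses a fractional-moment covering
of the graph, an average of random Frostman measures, and successive corrections
by Poisson points chosen with capacity weights. We give applications to linear
fractional stable fields and to the heat equation with stable noise.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec:intro}

Dimension theorems for a random field describe the sizes of its images, its
graph and its level sets. If $X:\R^N\to\R^d$ is fractional Brownian motion of
index $H$ and $E$ is a Borel set, then almost surely
\begin{equation}\label{eq:classical}
 \dH X(E)=\min\Bigl\{d,\frac{\dH E}{H}\Bigr\},\qquad
 \dH\Gr X=\min\Bigl\{\frac NH,\,N+(1-H)d\Bigr\};
\end{equation}
see \cite{Adler,Kahane}. Formulae of this type also hold for many stable
fields. Shieh and Xiao \cite{SX} proved the image formula under a maximal
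inequality, which covers linear fractional stable motion with $H>1/\alpha$.
Ayache, Roueff and Xiao \cite{ARX} treated continuous linear fractional stable
sheets. Harmonizable fields were treated by Bierm\'e and Lacaux \cite{BL} and by
S\"onmez \cite{Sonmez}.

The upper bounds in these papers rest on control of the oscillation of the
field. No such control is available for the moving average
\begin{equation}\label{eq:lfsf}
 X(t)=\int_{\R^N}\bigl(|t-u|^{H-N/\alpha}-|u|^{H-N/\alpha}\bigr)\,M(du),
 \qquad 0<\alpha<2,\quad 0<H<1,
\end{equation}
of a symmetric $\alpha$-stable noise $M$ when $\alpha H<N$. Its paths are then
unbounded on every open set \cite{Maejima,ST}. This is the case for $N=1$ and
$H<1/\alpha$, and for all parameters when $N\ge2$. The energy method still shows
that the quantities in \eqref{eq:classical} are lower bounds. As far as we know,
the true values have remained open. Kern and S\"onmez \cite{KS} point out the
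same difficulty for operator-self-similar moving averages.

We show that $\alpha$ enters the answer, and that there is a transition when the
packing dimension of the parameter set crosses $\alpha H$. For $d>\alpha$, the
dimensions above the transition are governed by exceptional parameters, which
lie very close to infinitely many points of the noise.

We work in a setting that also includes anisotropic fields. Fix
$a_1,\dots,a_N\ge1$ and put
\[
 \delta_rt=(r^{a_1}t_1,\dots,r^{a_N}t_N),\qquad
 \rho(t,t')=\max_i|t_i-t_i'|^{1/a_i},\qquad Q=\sum_ia_i.
\]
Balls, dimensions and the packing measures $\mathcal P^s$ in $\R^N$ refer to the
metric $\rho$. Balls are open, and $B(t,r)$ has Lebesgue measure
$|B(t,r)|=2^Nr^Q$. We give $\R^d$ the Euclidean metric and $\R^N\times\R^d$ the
maximum metric. When all $a_i=1$, we have $Q=N$ and the dimensions are the usual
ones.

Fix $0<\alpha<2$ and $0<H<1$ with $\alpha H<Q$, and write
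\[
 \kappa=\alpha H,\qquad \beta=Q/\alpha-H>0,\qquad m=\min\{\alpha,d\}.
\]
Let $\nu$ be a symmetric L\'evy measure on $\R^d\setminus\{0\}$ whose support
spans $\R^d$, with $\nu(cA)=c^{-\alpha}\nu(A)$ for $c>0$. Both independent
coordinates and isotropic noise are allowed. Let $\Pi$ be a Poisson process on
$\R^N\times(\R^d\setminus\{0\})$ with intensity $\Lambda=du\otimes\nu$, and let
$M$ be the stable noise with atoms $z\delta_u$, $(u,z)\in\Pi$.

Let $T\subset\R^N$ be open, and let $G:T\times\R^N\to\R$ be a Borel function
with $G(t,\cdot)\in L^\alpha(\R^N)$ for every $t$. We make two assumptions.
\begin{enumerate}
\item[(G1)] For every compact $\Sigma\subset T$ and all $t,t'\in\Sigma$,
\[
 \int|G(t,u)-G(t',u)|^\alpha\,du\le C_\Sigma\,\rho(t,t')^{\kappa}.
\]
\item[(G2)] For distinct $t,u\in T$ we have $G(t,u)=g(t-u)+G_0(t,u)$. Here $G_0$
is continuous on $T\times T$, and $g$ is continuous on $\R^N\setminus\{0\}$, is
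not identically zero, and satisfies $g(\delta_ru)=r^{-\beta}g(u)$ for $r>0$.
\end{enumerate}
The field is
\begin{equation}\label{eq:field}
 X(t)=\int G(t,u)\,M(du)
 =\lim_{n\to\infty}\sum_{\substack{(u,z)\in\Pi\\|u|\le n,\ |z|\ge1/n}}zG(t,u).
\end{equation}
For each $t$ the limit exists almost surely \cite{ST}. We put $X(t)=0$ where it
does not exist, so that $X$ is jointly measurable.

Changing a path on a null set can change its graph completely, so a
representative has to be specified. We use the customary one. For a measurable
$F:T\to\R^d$ and $B(t,r)\subset T$, put
\[
 \Omega_F(t,r,y)=\frac1{|B(t,r)|}\int_{B(t,r)}\min\{1,|F(t')-y|\}\,dt'.
\]
We write $F^*(t)=y$ if $\Omega_F(t,r,y)\to0$ as $r\to0$. Thus $F^*(t)$ is the
\emph{approximate limit} of $F$ at $t$, and it is left undefined if there is no
such $y$. Any two jointly measurable versions of $X$ have almost surely the same
$X^*$, and $X^*(t)=X(t)$ almost surely for each $t$
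(Lemma~\ref{lem:version}). For $E\subset T$, define
\[
 \Gr(E)=\{(t,y)\in E\times\R^d:X^*(t)=y\},\qquad
 E_y=\{t\in E:X^*(t)=y\},
\]
and let $X^*(E)$ be the projection of $\Gr(E)$ to $\R^d$.

The answer is expressed by the following quantity. Let $\gamma>0$ and
$\sigma\ge0$. A nonzero finite Borel measure $\mu$ is
\emph{$(\gamma,\sigma)$-admissible} if
\begin{equation}\label{eq:admissible}
 \liminf_{R\to0}\ \sup_{0<r\le R}\frac{\mu(B(t,r))}{R^\gamma r^\sigma}<\infty
 \quad\text{for $\mu$-almost every }t.
\end{equation}
The \emph{dimension profile} of a Borel set $E$ is
\[
 \D_\gamma(E)=\sup\{\sigma\ge0:
 E\text{ carries a $(\gamma,\sigma)$-admissible measure}\},
\]
with $\sup\varnothing=0$. Like the profiles of Falconer and Howroyd \cite{FH},
it depends only on the metric structure of $E$. It equals $(\dH E-\gamma)_+$
when $\dH E=\dP E$. Example~\ref{ex:digits} gives a less regular case.

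\begin{theorem}\label{thm:main}
Assume \textup{(G1)} and \textup{(G2)}, and let $E\subset T$ be a Borel set.
\begin{enumerate}
\item[(i)] If $\dP E<\kappa$, then almost surely
\[
 \min\Bigl\{d,\frac{\dH E}H\Bigr\}\le\dH X^*(E)\le\dH\Gr(E)\le\frac{\dP E}H.
\]
\item[(ii)] Suppose that $\mathcal P^\kappa(E)>0$, as is the case when
$\dP E>\kappa$. Then almost surely, for every continuous $f:T\to\R^d$, the set
$\{t\in E:X^*(t)=f(t)\}$ is nonempty and has Hausdorff dimension at least
$\D_\kappa(E)$. In particular, $X^*(E)=\R^d$.
\item[(iii)] If $\mathcal P^\kappa(E)>0$ and $d\ge\alpha$, then almost surely
\[
 \dH\Gr(E)=d+\D_\kappa(E),\qquad
 \dH E_y=\D_\kappa(E)\quad\text{for almost every }y\in\R^d.
\]
\end{enumerate}
\end{theorem}

The condition $d\ge\alpha$ is automatic for $d\ge2$. For the field
\eqref{eq:lfsf}, the range and the graph are determined for all parameters with
$\alpha H<N$.

\begin{corollary}\label{cor:lfsf}
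Let $X$ be the field \eqref{eq:lfsf}, with $\alpha H<N$. Almost surely, for every
nonempty open $E\subset\R^N\setminus\{0\}$,
\[
 X^*(E)=\R^d,\qquad \dH\Gr(E)=N+d-H\min\{\alpha,d\}.
\]
Moreover, $\dH E_y\ge N-\alpha H$ for every $y\in\R^d$. If $d\ge\alpha$, equality
holds for almost every $y$.
\end{corollary}

Thus the graph formula in \eqref{eq:classical} holds for these fields exactly
when $d\le\alpha$. The image formula fails for every $d$: a compact set of
Hausdorff dimension zero and packing dimension $N$ is mapped onto $\R^d$.

Some cases are not decided here. Part (i) gives only bounds when $\dH E<\dP E$,
and the theorem does not cover sets with $\dP E=\kappa$ and
$\mathcal P^\kappa(E)=0$. When $d=1<\alpha$, we compute the dimension of the
graph only for sets with $\dH E=\dP E$, and we do not compute that of the level
sets.

The upper estimates use only moments of order less than $\alpha$. We sort
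parameters by the decay of their mean oscillation and obtain a covering of the
graph by rare boxes. Averaging a random Frostman measure on the graph against
this covering produces a deterministic admissible measure on $E$. For the lower
estimate, we start from a measure on which $X^*$ is close to $f$. We move its
mass to parameters at which a single point of $\Pi$ removes a fixed proportion
of the error. With suitable weights this costs arbitrarily little energy, so the
step can be repeated.

Several ingredients are familiar from other problems. Sorting parameters by
their distance to the jumps is the basis of the multifractal analysis of L\'evy
processes and of linear fractional stable motion \cite{Jaffard,Balanca}.
Khoshnevisan, Peres and Xiao \cite{KPX} showed that packing dimension decides
whether a limsup random fractal meets a given set, and they bounded the
dimension of the intersection in terms of $\dH E$ and $\dP E$. Approximation by
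measures of bounded energy is used for limsup sets by Persson and Reeve
\cite{PR}. Fractional moments of random covering sums and capacity weights on
dyadic shells are used for projections by Li and Xi \cite{LX}. We prove directly
the versions of these devices that we need.

We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the scales and
points under consideration, and $f\asymp g$ if also $g\lesssim f$.
Section~\ref{sec:basic} collects elementary properties of the field and the
profile. Section~\ref{sec:weights} constructs the capacity weights, and
Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
Section~\ref{sec:applications} contains explicit computations and the proof of
Corollary~\ref{cor:lfsf}.

\section{Basic properties of the field and the profile}\label{sec:basic}

The spaces $\R^N$ and $\R^N\times\R^d$ are complete and doubling. We use the
standard density and energy criteria for dimension in these spaces. We also use
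Frostman's lemma: a Borel set of Hausdorff dimension greater than $s$ contains
the compact support of a probability measure that gives mass $\lesssim r^s$ to
every ball of radius $r$; see \cite{Howroyd,Mattila}.

\subsection{Increments}
By homogeneity, $|g(u)|\lesssim\rho(u,0)^{-\beta}$. Fix $c_0>0$ so small that the
open set
\[
 \mathcal C=\{u\ne0:|g(u)|>c_0\,\rho(u,0)^{-\beta}\}
\]
is nonempty. This set is invariant under every $\delta_r$. Note also that
$Q-\alpha\beta=\kappa$.

\begin{lemma}\label{lem:increments}
Let $\Sigma\subset T$ be compact and $0<q<\alpha$. For $t,t'\in\Sigma$,
\begin{equation}\label{eq:moment}
 \E|X(t)-X(t')|^q\lesssim\rho(t,t')^{Hq}.
\end{equation}
If $\rho(t,t')$ is positive and sufficiently small, then $X(t)-X(t')$ has a
density bounded by $C\rho(t,t')^{-Hd}$.
\end{lemma}

\begin{proof}
Put $\Psi(\xi)=\int(1-\cos\xi\cdot z)\,d\nu(z)$. Our assumptions on $\nu$ give
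$\Psi(\xi)\asymp|\xi|^\alpha$. A random vector $Z$ with characteristic function
$e^{-\Psi}$ therefore has a bounded density and finite moments of order $q$. The
increment $X(t)-X(t')$ has the law of $cZ$, where
$c^\alpha=\int|G(t,u)-G(t',u)|^\alpha\,du$. Hence (G1) gives \eqref{eq:moment}.

Let $r=\rho(t,t')$ be small and $0<b<1/2$. If $t-u\in\mathcal C$ and
$\rho(t,u)<br$, then (G2) gives
\[
 |G(t,u)-G(t',u)|\ge c_0(br)^{-\beta}-Cr^{-\beta}.
\]
For a fixed small $b$ this is at least $r^{-\beta}$. These points $u$ form a set
of measure $\asymp r^Q$. Thus $c^\alpha\gtrsim r^\kappa$, which gives the density
bound.
\end{proof}

\subsection{Approximate limits}
The function $\Omega_F$ is jointly continuous in $(t,r,y)$. The triangle
inequality gives
\begin{equation}\label{eq:triangle}
\begin{aligned}
 \Omega_{F+F'}(t,r,y+y')&\le\Omega_F(t,r,y)+\Omega_{F'}(t,r,y'),\\
 \min\{1,|y-y'|\}&\le\Omega_F(t,r,y)+\Omega_F(t,r,y'),\\
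 \Omega_F(t,r,y)&\le\Omega_F(t,r,y')+|y-y'|.
\end{aligned}
\end{equation}
In particular, approximate limits are unique and additive. Put
\[
 O_F(t,r)=\sup_{0<r'\le r}\Omega_F(t,r',F^*(t))
\]
if $F^*(t)$ exists, and $O_F(t,r)=1$ otherwise. In the first case $O_F(t,r)$
decreases to zero as $r\downarrow0$.

We take the standard Borel space of configurations $\Pi$ as the probability
space. The set of triples $(\Pi,t,y)$ with $X^*(t)=y$ is Borel, and $y$ is
determined by $(\Pi,t)$. By the Lusin--Souslin theorem
\cite[Theorem~15.1]{Kechris}, $X^*$ is a Borel function of $(\Pi,t)$ with a Borel
domain.

\begin{lemma}\label{lem:version}
For each $t\in T$, almost surely $X^*(t)=X(t)$.
\end{lemma}

\begin{proof}
Take $0<q<\min\{1,\alpha\}$. By \eqref{eq:moment},
$\E\,\Omega_X(t,2^{-k},X(t))\lesssim2^{-kHq}$. These expectations are summable,
so $\Omega_X(t,2^{-k},X(t))\to0$ almost surely. For $2^{-k-1}<r\le2^{-k}$ we have
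$\Omega_X(t,r,y)\le2^Q\Omega_X(t,2^{-k},y)$.
\end{proof}

The usual energy argument now applies to $X^*$.

\begin{lemma}\label{lem:classical}
Let $E\subset T$ be Borel and $s=\dH E$. Almost surely,
$\dH X^*(E)\ge\min\{d,s/H\}$. If $s>Hd$, then almost surely
$\dH\Gr(E)\ge s+(1-H)d$.
\end{lemma}

\begin{proof}
We may assume $s>0$. Let $0<s'<s$, and let $\mu$ be a probability measure of
finite $s'$-energy on a compact subset of $E$ of small diameter. By
Lemma~\ref{lem:version} and Fubini's theorem, almost surely $X^*=X$ holds
$\mu$-almost everywhere. Write $r=\rho(t,t')$. The density bound in
Lemma~\ref{lem:increments} gives
\begin{align*}
 \E|X(t)-X(t')|^{-\gamma}&\lesssim r^{-H\gamma}&&(0<\gamma<d),\\
 \E\max\{r,|X(t)-X(t')|\}^{-\gamma}&\lesssim r^{(1-H)d-\gamma}&&(\gamma>d).
\end{align*}
Hence the image of $\mu$ under $X^*$ has finite $\gamma$-energy almost surely
if $\gamma<\min\{d,s'/H\}$. The lift of $\mu$ to the graph has finite
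$\gamma$-energy almost surely if $d<\gamma<s'+(1-H)d$. Now let $s'\uparrow s$.
\end{proof}

\subsection{Profile bounds}

\begin{proposition}\label{prop:profile}
For every Borel set $E$ and every $\gamma>0$,
\[
 (\dH E-\gamma)_+\le\D_\gamma(E)\le\min\{\dH E,(\dP E-\gamma)_+\}.
\]
\end{proposition}

\begin{proof}
A Frostman measure of exponent $\gamma+\sigma$ is $(\gamma,\sigma)$-admissible.
This gives the first inequality. Conversely, let $\mu$ be a
$(\gamma,\sigma)$-admissible measure on $E$. Its upper $\sigma$-density is finite
almost everywhere, so $\dH E\ge\sigma$. Taking $r=R$ in \eqref{eq:admissible}
shows that its lower $(\gamma+\sigma)$-density is finite almost everywhere, so
$\dP E\ge\gamma+\sigma$.
\end{proof}

\section{Capacity weights for the Poisson points}\label{sec:weights}

In this section we approximate a measure on $E$ by random measures. These are
carried by parameters at which one point of $\Pi$ contributes approximately a
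prescribed vector to the field.

\subsection{A series test}
For $\sigma\ge0$ and a measure $\mu$, put
\[
 I(t,r)=\int_{B(t,r)}\rho(t,t')^{-\sigma}\,d\mu(t').
\]
When $\sigma=0$, the integrand is understood to be $1$ everywhere.

\begin{definition}\label{def:test}
A nonzero finite measure $\mu$ with compact support in $T$ \emph{passes the
$\sigma$-test} if $\iint\rho^{-\sigma}\,d\mu\,d\mu<\infty$ and
\begin{equation}\label{eq:test}
 \sum_{k\ge1}\frac{2^{-k\kappa}}{I(t,2^{-k})}=\infty
 \quad\text{for $\mu$-almost every }t.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:test}
Let $E\subset T$ be Borel. Suppose that either $\sigma=0$ and
$\mathcal P^\kappa(E)>0$, or $0<\sigma<\D_\kappa(E)$. Then some measure with
support in $E$ passes the $\sigma$-test.
\end{lemma}

\begin{proof}
Consider the first case. By the theorem of Joyce and Preiss \cite{JP}, a Borel
set of positive packing measure in a complete separable metric space contains a
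compact set of positive finite packing measure. Let $\mu$ be the restriction of
$\mathcal P^\kappa$ to such a subset of $E$. If $\mu(B(t,r))\ge Lr^\kappa$ for
all $t\in A$ and all $r$ below some threshold, then the disjointness of packings
gives $\mathcal P^\kappa(A)\lesssim\mu(T)/L$. It follows that the lower
$\kappa$-density of $\mu$ is finite $\mu$-almost everywhere. At such a point the
terms in \eqref{eq:test} do not tend to zero.

In the second case, take a $(\kappa,\sigma')$-admissible measure on $E$ with
$\sigma'>\sigma$. For almost every $t$, summation over dyadic annuli gives
$I(t,R)\le C_tR^{\kappa+\sigma'-\sigma}$ along a sequence $R\to0$. Thus the
$\sigma$-potential is finite at $t$, and the terms in \eqref{eq:test} are
unbounded. Restrict the measure to a compact subset of $E$ of positive measure on
which the potential is bounded. This makes the energy finite and can only
decrease $I$.
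\end{proof}

For the rest of this section, fix a measure $\mu$ that passes the $\sigma$-test.
Put $\Sigma=\supp\mu$, and fix $r_0>0$ such that the closed $r_0$-neighbourhood
of $\Sigma$ lies in $T$. Define
\[
 K(t,t')=1+\sigma\int_0^1r^{-\sigma-Q}\,|B(t,r)\cap B(t',r)|\,\frac{dr}r .
\]
The intersection is empty for $r\le\rho(t,t')/2$, and it contains $B(t,r/2)$ for
$r\ge2\rho(t,t')$. Hence $K\asymp\rho^{-\sigma}$ on $\Sigma\times\Sigma$. The
kernel $K$ is lower semicontinuous. If $\lambda$ is a signed measure on $\Sigma$
whose total variation has finite $\sigma$-energy, then
\[
 \|\lambda\|^2:=\iint K\,d\lambda\,d\lambda
 =\lambda(\Sigma)^2
 +\sigma\int_0^1r^{-\sigma-Q}\int_{\R^N}\lambda(B(x,r))^2\,dx\,\frac{dr}r .
\]
Thus $\|\cdot\|$ is a seminorm and $|\lambda(\Sigma)|\le\|\lambda\|$. Since
$K\ge0$, we also have $\|\phi\mu\|\le\|\psi\mu\|$ whenever $|\phi|\le\psi$.

\subsection{The weights}
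Let $\mathcal V$ be the countable family of balls $V\subset\R^d$ with rational
centre and radius such that $0\notin\overline V$ and $\nu(V)>0$. For
$V\in\mathcal V$, $t\in\Sigma$ and $k\ge1$, define the shell
\[
 S_k^V(t)=\{(u,z):t-u\in\mathcal C,\ \ 2^{-k-1}<\rho(t,u)\le2^{-k},\ \
 zg(t-u)\in V\}.
\]
Since $\nu\{z:cz\in V\}=|c|^\alpha\nu(V)$, scaling gives
\begin{equation}\label{eq:shell}
 \Lambda(S_k^V(t))=c_V2^{-k\kappa},\qquad 0<c_V<\infty.
\end{equation}
On $S_k^V(t)$ we have $|z|\asymp\rho(t,u)^\beta$, with constants depending on
$V$. Consequently there is an integer $b=b(V)\ge0$ such that
\begin{equation}\label{eq:overlap}
 S_k^V(t)\cap S_j^V(t')\ne\varnothing\quad\Longrightarrow\quad
 \rho(t,t')<2^{b-k}.
\end{equation}

For $\omega=(u,z)\in\Pi$, write $X^\omega=X-zG(\cdot,u)$. Almost surely, the
series \eqref{eq:field} converges at Lebesgue almost every parameter. On this
event $X^\omega$ agrees almost everywhere with the field built from
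$\Pi\setminus\{\omega\}$.

\begin{lemma}\label{lem:weights}
For $V\in\mathcal V$ and $n\ge1$ there is a Borel function
$w_n^V(t,\omega)\ge0$, vanishing unless $\omega\in S_k^V(t)$ for some $k\ge n$,
with the following property. Put
\begin{align*}
 W_n^V(t)&=\sum_{\omega\in\Pi}w_n^V(t,\omega),\\
 B_n^V(r,\eta)&=\int\sum_{\omega\in\Pi}w_n^V(t,\omega)\,
 \ind_{\{O_{X^\omega}(t,r)\ge\eta\}}\,d\mu(t).
\end{align*}
Then almost surely, for every $V\in\mathcal V$, every continuous $\psi$ on
$\Sigma$ and every $0<\eta<1$,
\begin{gather}
 \lim_{n\to\infty}\|\psi W_n^V\mu-\psi\mu\|=0,\label{eq:approx}\\
 \lim_{r\to0}\ \liminf_{n\to\infty}B_n^V(r,\eta)=0.\label{eq:clean}
\end{gather}
\end{lemma}

\begin{proof}
Fix $V$ and omit it from the notation. Put $e_k(t)=2^{-k\kappa}/I(t,2^{b-k})$.
For $\mu$-almost every $t$, these numbers are positive and finite, and their sum
diverges. For such $t$, let $n'(t)\ge n$ be the first integer for which
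$e(t):=\sum_{k=n}^{n'(t)}e_k(t)\ge2^n$, and define
\[
 w_n(t,\omega)=\sum_{k=n}^{n'(t)}\frac{e_k(t)}{e(t)}\,
 \frac{\ind_{S_k(t)}(\omega)}{\Lambda(S_k(t))}.
\]
For the remaining $t$, put $w_n=0$. Then $\int w_n(t,\cdot)\,d\Lambda=1$ for
$\mu$-almost every $t$. Hence $W_n(t)$ has mean one, and the covariance of
$W_n(t)$ and $W_n(t')$ is
\[
 \Gamma(t,t')=\int w_n(t,\omega)\,w_n(t',\omega)\,d\Lambda(\omega)\ge0.
\]
Apply $2xy\le x^2+y^2$ where both factors are nonzero. By the symmetry of $K$,
together with \eqref{eq:overlap} and \eqref{eq:shell},
\begin{align*}
 \iint K\Gamma\,d\mu\,d\mu
 &\lesssim\int\sum_{k=n}^{n'(t)}\Bigl(\frac{e_k(t)}{e(t)}\Bigr)^2
 \frac{I(t,2^{b-k})}{2^{-k\kappa}}\,d\mu(t)\\
 &=\int\frac{d\mu(t)}{e(t)}\lesssim2^{-n}.
\end{align*}
Thus $\E\|W_n\mu\|^2<\infty$, and
$\E\|\psi W_n\mu-\psi\mu\|^2\lesssim2^{-n}\sup|\psi|^2$. Summing over $n$ proves
\eqref{eq:approx} almost surely for all $\psi$ in a countable uniformly dense set
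containing the constant $1$. In particular $\sup_n\|W_n\mu\|<\infty$. The
inequality $\|\psi W_n\mu\|\le\sup|\psi|\,\|W_n\mu\|$ now extends
\eqref{eq:approx} to every continuous $\psi$.

Mecke's formula \cite[Chapter~4]{LP} states that
\[
 \E\sum_{\omega\in\Pi}h(\omega,\Pi\setminus\{\omega\})
 =\int\E\,h(\omega,\Pi)\,d\Lambda(\omega)
\]
for measurable $h\ge0$. Together with Fatou's lemma, it gives
\[
 \E\liminf_{n\to\infty}B_n(r,\eta)\le\int\Prob\{O_X(t,r)\ge\eta\}\,d\mu(t).
\]
By Lemma~\ref{lem:version}, the right-hand side tends to zero with $r$. The
quantity $B_n(r,\eta)$ is monotone in both $r$ and $\eta$, so \eqref{eq:clean}
holds almost surely for all $\eta$ at once.
\end{proof}

\subsection{The contribution of one point}
A point of $S_k^V(t)$ adds an unbounded function to the field. The next lemma
shows that this function is nevertheless controlled in mean on every ball
centred at $t$. Put $p=\min\{1,\alpha\}$.

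\begin{lemma}\label{lem:one-point}
There is a constant $C_1$ with the following property. Let $\eps,\eta>0$ and
$0<r\le r_0$, and let $V\in\mathcal V$ be contained in $B(0,2\eps)$. If $k$ is
large enough, $t\in\Sigma$ and $(u,z)\in S_k^V(t)$, then $J=zG(\cdot,u)$ is
continuous at $t$ and
\[
 \operatorname{dist}(J(t),V)<\eta,\qquad \Omega_J(t,r,0)<\eta,\qquad
 \sup_{0<r'\le r}\Omega_J(t,r',0)\le C_1\eps^p+\eta.
\]
\end{lemma}

\begin{proof}
Write $\ell=\rho(t,u)\le2^{-k}$. The definition of $S_k^V(t)$ gives
$|z|\le2c_0^{-1}\eps\ell^\beta$. Hence $zG_0(\cdot,u)$ tends to zero uniformly on
$B(t,r_0)$ as $k\to\infty$, uniformly in $t$ and $(u,z)$. Continuity at $t$ and
the first inequality follow from (G2).

For the singular part we have
\[
 \min\{1,|zg(t'-u)|\}\le|zg(t'-u)|^p
 \lesssim\eps^p\ell^{\beta p}\rho(t',u)^{-\beta p}.
\]
If $r'\le\ell/2$, then $\rho(t',u)\ge\ell/2$ on $B(t,r')$. Otherwise
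$B(t,r')\subset B(u,3r')$. Since $\beta p<Q$, in both cases the mean of
$\rho(\cdot,u)^{-\beta p}$ over $B(t,r')$ is $\lesssim\max\{r',\ell\}^{-\beta p}$.
Therefore
\[
 \Omega_J(t,r',0)\le C_1\eps^p\min\{1,(\ell/r')^{\beta p}\}+o(1)
\]
as $k\to\infty$, uniformly for $r'\le r_0$. This proves the other two
inequalities.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A fractional-moment covering of the graph}
Let $E$ lie in a compact subset of $T$. For each $k$, choose a maximal
$2^{-k}$-separated set $\mathcal N_k\subset E$. We consider only $k\ge k_0$,
where $k_0\ge1$ is so large that all the balls below lie in a fixed compact
subset of $T$. Let $\eps=H/L$, where $L\ge2$ is an integer large enough that
$\eps<\alpha$, and put $\mathcal L=\{0,\eps,2\eps,\dots,H-\eps\}$.

\begin{lemma}\label{lem:cover}
For $k\ge k_0$, $x\in\mathcal N_k$ and $h\in\mathcal L$ there are a random box
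\[
 R_{k,x,h}=B(x,2^{-k})\times B(y_{x,h},k2^{-kh})
\]
and an event on which the box is called \emph{marked}, such that
\begin{equation}\label{eq:marked}
 \Prob\{R_{k,x,h}\text{ is marked}\}\lesssim2^{-k(\alpha(H-h)-3\eps)}.
\end{equation}
If $Z_k$ is the union of the marked boxes of generation $k$, then every point of
$\Gr(E)$ belongs to infinitely many $Z_k$.
\end{lemma}

\begin{proof}
Put $q=\alpha-\eps$ and
\[
 \xi_{k,x}=\biggl(\frac1{|B(x,2^{1-k})|}
 \int_{B(x,2^{1-k})}|X(t')-X(x)|^q\,dt'\biggr)^{1/q}.
\]
Let $y_{x,h}=X(x)$ for $h>0$, and let $y_{x,0}=0$. Mark $R_{k,x,h}$ if
$h=H-\eps$ or if $\xi_{k,x}\ge2^{-k(h+\eps)}$. By \eqref{eq:moment} we have
$\E\,\xi_{k,x}^q\lesssim2^{-kHq}$. The probability of marking is therefore
$\lesssim2^{-kq(H-h-\eps)}$. This implies \eqref{eq:marked}, since $\alpha<2$ and
$H<1$.

Let $(t,X^*(t))\in\Gr(E)$. Choose $x_k\in\mathcal N_k$ with $\rho(t,x_k)<2^{-k}$,
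and write $\xi_k=\xi_{k,x_k}$. Let $h$ be the largest positive element of
$\mathcal L$ such that $\xi_k<2^{-kh}$ for all large $k$. If there is none, let
$h=0$. In either case $R_{k,x_k,h}$ is marked for infinitely many $k$. It remains
to show that this box contains $(t,X^*(t))$ for all large $k$, which is clear
when $h=0$.

Suppose that $h>0$. The ball $B(t,2^{-k-1})$ lies in the balls that define
$\xi_k$ and $\xi_{k+1}$, and its measure is comparable to theirs. Averaging over
it gives
\[
 |X(x_k)-X(x_{k+1})|\lesssim\xi_k+\xi_{k+1}.
\]
Hence $X(x_k)$ converges to some $y$, and $|X(x_k)-y|\lesssim2^{-kh}$ for large
$k$. The mean of $|X-y|^q$ over $B(t,2^{-k})$ also tends to zero, so $y=X^*(t)$.
Thus $|X^*(t)-X(x_k)|<k2^{-kh}$ for all large $k$.
\end{proof}

\subsection{The upper estimates}

\begin{proposition}\label{prop:small}
If $E\subset T$ and $\dP E<\kappa$, then $\dH\Gr(E)\le\dP E/H$ almost surely.
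\end{proposition}

\begin{proof}
Fix $s$ and $\gamma$ with $\dP E<s<\gamma H<\kappa$. After a countable
decomposition of $E$, we may assume that $E$ lies in a compact subset of $T$ and
that $\#\mathcal N_k\lesssim2^{ks}$. The box $R_{k,x,h}$ has diameter at most
$2k2^{-kh}$. Since $\gamma<\alpha$, \eqref{eq:marked} gives
\[
 \E\sum_{\substack{x,h\\R_{k,x,h}\text{ marked}}}(\diam R_{k,x,h})^\gamma
 \lesssim k^\gamma\sum_{h\in\mathcal L}2^{k(s-\alpha(H-h)-\gamma h+3\eps)}
 \lesssim k^\gamma2^{k(s-\gamma H+3\eps)}.
\]
For small $\eps$ this is summable in $k$. By Lemma~\ref{lem:cover}, the
$\gamma$-dimensional Hausdorff measure of $\Gr(E)$ is almost surely zero. Let
$\gamma$ decrease to $\dP E/H$ through a sequence.
\end{proof}

The next estimate holds for every Borel set.

\begin{proposition}\label{prop:upper}
If $E\subset T$ is Borel, then $\dH\Gr(E)\le d+\D_{mH}(E)$ almost surely.
\end{proposition}

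\begin{proof}
The profile is monotone in $E$, so we may assume that $E$ lies in a compact
subset of $T$. Suppose that the assertion fails. By Frostman's lemma there are
$\sigma>\D_{mH}(E)$ and $C_2<\infty$ such that the following set $\mathcal A$ of
configurations is not null: those for which $\Gr(E)$ carries a probability
measure $\lambda$ with
\begin{equation}\label{eq:frostman}
 \lambda(B)\le C_2r^{d+\sigma}\quad\text{for every ball $B$ of radius $r$}.
\end{equation}
The pairs $(\Pi,\lambda)$ with these properties form a Borel set. By the
Jankov--von Neumann theorem \cite[Theorem~18.1]{Kechris}, its projection
$\mathcal A$ is universally measurable, and $\lambda$ can be chosen as a
universally measurable function of $\Pi\in\mathcal A$. Put $\lambda=0$ outside
$\mathcal A$.

Apply Lemma~\ref{lem:cover} with $4\eps<\sigma-\D_{mH}(E)$, and define
deterministic measures on $E$ by
\[
 \mu(A)=\E\,\lambda(A\times\R^d),\qquad
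 \mu_k(A)=\E\,\lambda\bigl((A\times\R^d)\cap Z_k\bigr).
\]
Then $\mu\ne0$ and $\mu_k\le\mu$. Let $f_k=d\mu_k/d\mu$. Every point of the graph
lies in infinitely many $Z_k$, so $\sum_k\mu_k(A)=\infty$ whenever $\mu(A)>0$. It
follows that $\sum_kf_k=\infty$ almost everywhere. In particular, $\mu$-almost
every $t$ lies in infinitely many of the sets $A_k=\{f_k\ge k^{-2}\}$.

Let $r\le2^{-k}$. A ball $B(t,r)$ meets boundedly many of the balls
$B(x,2^{-k})$, $x\in\mathcal N_k$. The set $B(t,r)\times B(y,k2^{-kh})$ is covered
by $\lesssim(k2^{-kh}/r)^d$ balls of radius $r$. By \eqref{eq:frostman}, its
$\lambda$-measure is $\lesssim k^d2^{-khd}r^\sigma$, uniformly in $y$ and $\Pi$.
Since $\alpha(H-h)+hd\ge mH$, \eqref{eq:marked} gives
\begin{equation}\label{eq:restricted}
 \mu(A_k\cap B(t,r))\le k^2\mu_k(B(t,r))
 \lesssim k^{d+2}\,2^{-k(mH-3\eps)}r^\sigma .
\end{equation}

To remove the restriction to $A_k$, define for $j\ge k$
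\[
 A_{k,j}=\bigl\{t\in A_k:
 \mu(A_k\cap B(t,2^{-j}))<j^{-3}\mu(B(t,2^{-j}))\bigr\}.
\]
The balls of radius $2^{-j}$ about a maximal $2^{-j}$-separated subset of
$A_{k,j}$ cover this set and have bounded overlap. Hence
$\mu(A_{k,j})\lesssim j^{-3}$, and the sum over all pairs $j\ge k$ is finite. By
the Borel--Cantelli lemma and \eqref{eq:restricted}, for $\mu$-almost every $t$
there are infinitely many $k$ such that, for all $j\ge k$,
\[
 \mu(B(t,2^{-j}))\lesssim j^{d+5}\,2^{-k(mH-3\eps)}2^{-j\sigma}
 \lesssim2^{-kmH}\,2^{-j(\sigma-4\eps)}.
\]
Thus $\mu$ is $(mH,\sigma-4\eps)$-admissible. This contradicts
$\sigma-4\eps>\D_{mH}(E)$.
\end{proof}

\subsection{The lower estimate by successive corrections}
Let $\mu$ pass the $\sigma$-test, and use the notation of
Section~\ref{sec:weights}. Fix a configuration for which the conclusions of
Lemma~\ref{lem:weights} hold and $X^*$ exists $\mu$-almost everywhere. These
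configurations have probability one. The remaining argument is deterministic and
applies to every continuous $f:\Sigma\to\R^d$.

The support of $\nu$ contains $d$ linearly independent lines, with the origin
removed. Projecting a vector $y\ne0$ orthogonally onto the nearest of them
gives a point $v\in\supp\nu$ with
\begin{equation}\label{eq:greedy}
 0<|v|\le|y|,\qquad |y-v|\le\theta_0|y|,
\end{equation}
where $\theta_0<1$ depends only on $\nu$. Put $\theta=(1+\theta_0)/2$ and
$\chi(\eps)=2\eps+C_1\eps^p$. We call a bounded Borel function $\phi\ge0$ on
$\Sigma$ \emph{$\eps$-accurate} if $X^*(t)$ exists and $|X^*(t)-f(t)|<\eps$
whenever $\phi(t)>0$.

\begin{lemma}\label{lem:step}
Let $\phi$ be $\eps$-accurate and let $\tau>0$. Every sufficiently small $r>0$
has the following property. For each relatively open $U\subset\Sigma$ containing
$\{\phi>0\}$, there is a $\theta\eps$-accurate function $\phi'$, vanishing
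outside $U$, such that
\begin{gather}
 \int\phi'\,d\mu\ge\int\phi\,d\mu-5\tau,\qquad
 \|\phi'\mu\|\le\|\phi\mu\|+3\tau,\label{eq:mass-energy}\\
 \Omega_X(t,r',f(t))<\chi(\eps)\quad
 \text{whenever $\phi'(t)>0$ and $0<r'\le r$}.\label{eq:all-radii}
\end{gather}
\end{lemma}

\begin{proof}
Fix $0<\eta<\min\{1/4,(1-\theta_0)\eps/12\}$. Choose finitely many nonzero points
$y_l\in B(0,\eps)$ such that the balls $B(y_l,\eta)$ cover $B(0,\eps)$. Partition
$\{\phi>0\}$ into Borel sets $A_l$ with
\[
 |f(t)-X^*(t)-y_l|<\eta\qquad(t\in A_l).
\]
Let $v_l$ correspond to $y_l$ as in \eqref{eq:greedy}. Choose $V_l\in\mathcal V$
containing $v_l$ and of diameter less than $\eta$. Then $V_l\subset B(0,2\eps)$.

By dominated convergence and \eqref{eq:clean}, all sufficiently small $r\le r_0$
satisfy
\begin{equation}\label{eq:choice-r}
 \|\phi\,\ind_{\{O_X(\cdot,r)\ge\eta\}}\,\mu\|<\tau,\qquad
 (\sup\phi)\sum_l\liminf_{n\to\infty}B_n^{V_l}(r,\eta)<\tau.
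\end{equation}
Fix such an $r$ and a set $U$ as in the statement. The sets
\[
 U_l=\{t\in U:\Omega_X(t,r,f(t)-y_l)<2\eta\}
\]
are relatively open. By \eqref{eq:triangle}, $U_l$ contains every $t\in A_l$ with
$O_X(t,r)<\eta$. The function $\phi\ind_{A_l\cap U_l}$ is $\mu$-almost everywhere
a limit of continuous functions that take values in $[0,\sup\phi]$ and vanish
outside $U_l$. By dominated convergence and the first part of
\eqref{eq:choice-r}, there are such functions $\psi_l$ with
\[
 \Bigl\|\sum_l\psi_l\mu-\phi\mu\Bigr\|<2\tau.
\]
By \eqref{eq:approx} and the second part of \eqref{eq:choice-r}, we may choose
integers $n_l$ such that, with $W_l=W_{n_l}^{V_l}$,
\begin{equation}\label{eq:choice-n}
 \Bigl\|\sum_l\psi_lW_l\mu-\phi\mu\Bigr\|<3\tau,\qquad
 (\sup\phi)\sum_lB_{n_l}^{V_l}(r,\eta)<\tau.
\end{equation}
We also take $n_l$ so large that Lemma~\ref{lem:one-point} applies to $V_l$ for
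every $k\ge n_l$.

Let $D_l$ be the set of $t\in\Sigma$ for which some $\omega\in\Pi$ satisfies
$w_{n_l}^{V_l}(t,\omega)>0$ and $O_{X^\omega}(t,r)<\eta$. By definition,
$\int_{\Sigma\setminus D_l}W_l\,d\mu\le B_{n_l}^{V_l}(r,\eta)$. Define
\[
 \phi'=\min\Bigl\{L,\ \sum_l\psi_lW_l\ind_{D_l}\Bigr\},
\]
where $L$ is so large that the truncation removes mass less than $\tau$. Then
$\phi'$ vanishes outside $U$, and \eqref{eq:mass-energy} follows from
\eqref{eq:choice-n}.

Suppose that $\phi'(t)>0$. Then $t\in U_l\cap D_l$ for some $l$. Let
$\omega=(u,z)$ be as in the definition of $D_l$, and put $J=zG(\cdot,u)$, so that
$X=X^\omega+J$. Since $O_{X^\omega}(t,r)<1$, the approximate limit
$x=(X^\omega)^*(t)$ exists. By \eqref{eq:triangle} and
Lemma~\ref{lem:one-point},
\[
 \min\{1,|x-f(t)+y_l|\}
 \le\Omega_{X^\omega}(t,r,x)+\Omega_J(t,r,0)+\Omega_X(t,r,f(t)-y_l)<4\eta.
\]
As $4\eta<1$, we conclude that $|x-f(t)+y_l|<4\eta$. Moreover, $J$ is continuous
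at $t$ and $|J(t)-v_l|<2\eta$. Therefore $X^*(t)=x+J(t)$ exists, and
\[
 |X^*(t)-f(t)|<6\eta+|y_l-v_l|\le6\eta+\theta_0\eps<\theta\eps.
\]
Finally, for $0<r'\le r$,
\begin{align*}
 \Omega_X(t,r',f(t))
 &\le\Omega_{X^\omega}(t,r',x)+\Omega_J(t,r',0)+|x-f(t)|\\
 &<\eta+(C_1\eps^p+\eta)+(\eps+4\eta)<\chi(\eps).
\end{align*}
This is \eqref{eq:all-radii}.
\end{proof}

\begin{proposition}\label{prop:lower}
Suppose that $\mu$ passes the $\sigma$-test, and let $\Sigma=\supp\mu$. Almost
surely, for every continuous $f:\Sigma\to\R^d$, the set
$\{t\in\Sigma:X^*(t)=f(t)\}$ carries a nonzero measure of finite $\sigma$-energy.
\end{proposition}

\begin{proof}
Let $\phi_0$ be the indicator of the set of $t\in\Sigma$ where $X^*(t)$ exists
and $|X^*(t)-f(t)|<\eps_0$. Choose $\eps_0$ so large that
$M_0=\int\phi_0\,d\mu>0$. Put $\eps_i=\theta^i\eps_0$ and $\tau_i=2^{-i}M_0/20$.

We construct $r_i$, $U_i$ and $\phi_{i+1}$ inductively, in this order. Given the
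$\eps_i$-accurate function $\phi_i$, choose $r_i$ as in Lemma~\ref{lem:step} for
$(\phi_i,\eps_i,\tau_i)$. For $i\ge1$ we also require $r_i<r_{i-1}/2$. Put
$U_0=\Sigma$ and, for $i\ge1$,
\[
 U_i=\{t\in U_{i-1}:\Omega_X(t,r,f(t))<\chi(\eps_{i-1})
 \text{ for all }r\in[r_i,r_{i-1}]\}.
\]
This set is relatively open, because $\Omega_X$ and $f$ are continuous and the
interval is compact. It contains $\{\phi_i>0\}$ by the preceding step of the
induction. Lemma~\ref{lem:step} now gives an $\eps_{i+1}$-accurate function
$\phi_{i+1}$ that vanishes outside $U_i$.

By \eqref{eq:mass-energy}, the measures $\phi_i\mu$ have mass at least $M_0/2$
and satisfy $\|\phi_i\mu\|\le\|\phi_0\mu\|+M_0$. Their masses are therefore
bounded. Let $\lambda$ be a weak limit point on the compact set $\Sigma$. Then
$\lambda\ne0$, and $\|\lambda\|<\infty$ because $K$ is lower semicontinuous. The
sets $U_i$ decrease, so $\supp\lambda\subset\bigcap_i\overline{U_i}$. At a point
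$t$ of this intersection,
\[
 \Omega_X(t,r,f(t))\le\chi(\eps_{i-1})
 \qquad(r_i\le r\le r_{i-1},\ i\ge1).
\]
Since $r_i\to0$ and $\chi(\eps_i)\to0$, we obtain $X^*(t)=f(t)$.
\end{proof}

\subsection{Completion of the proof}
Part (i) follows from Lemma~\ref{lem:classical} and
Proposition~\ref{prop:small}, since $X^*(E)$ is a projection of $\Gr(E)$. For
part (ii), apply Lemma~\ref{lem:test} and Proposition~\ref{prop:lower} with
$\sigma=0$. If $\D_\kappa(E)>0$, apply them also along a sequence
$\sigma\uparrow\D_\kappa(E)$.

For part (iii) we use Marstrand's slicing argument. Suppose that $\sigma>0$ and
$\dH\Gr(E)<d+\sigma$. There are sets $Y_i$ with
$\sum_i(\diam Y_i)^{d+\sigma}<\infty$ such that every point of $\Gr(E)$ lies in
infinitely many of them. Let $Y_i'$ be the closure of the projection of $Y_i$ to
$\R^d$. Then
\[
 \int_{\R^d}\sum_i(\diam Y_i)^\sigma\ind_{Y_i'}(y)\,dy
 \lesssim\sum_i(\diam Y_i)^{d+\sigma}<\infty,
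\]
so $\dH E_y\le\sigma$ for almost every $y$. We have shown that
\begin{equation}\label{eq:slicing}
 \dH E_y\le(\dH\Gr(E)-d)_+\quad\text{for almost every }y.
\end{equation}

If $d\ge\alpha$, then $mH=\kappa$, and Proposition~\ref{prop:upper} gives
$\dH\Gr(E)\le d+\D_\kappa(E)$. Part (ii), applied to constant functions, gives
$\dH\Gr(E)\ge d$ and $\dH E_y\ge\D_\kappa(E)$ for every $y$. Together with
\eqref{eq:slicing}, these inequalities give both identities in (iii).\qed

\section{Exact cases and applications}\label{sec:applications}

We evaluate the formulae for two classes of sets, and then verify (G1) and (G2)
for two classes of fields.

\subsection{Regular sets and a digit set}

\begin{corollary}\label{cor:regular}
Let $E\subset T$ be Borel, with $\dH E=\dP E=s$.
\begin{enumerate}
\item If $s<mH$, then $\dH X^*(E)=\dH\Gr(E)=s/H$ almost surely.
\item If $s>mH$, then $\dH X^*(E)=d$ and $\dH\Gr(E)=s+d-mH$ almost surely.
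\end{enumerate}
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:main}(i). For the second,
Proposition~\ref{prop:profile} gives $\D_{mH}(E)=s-mH$. If $m=\alpha$, use parts
(ii) and (iii) of the theorem. If $m=d$, use Lemma~\ref{lem:classical} and
Proposition~\ref{prop:upper}.
\end{proof}

For $d>\alpha$, both dimensions jump from $\alpha$ to $d$ as $s$ crosses
$\kappa$. Both values occur at $s=\kappa$. An Ahlfors $\kappa$-regular set gives
$d$, by Theorem~\ref{thm:main}. A countable union of Ahlfors regular sets whose
dimensions increase strictly to $\kappa$ gives $\alpha$.

The next example shows that both bounds in Proposition~\ref{prop:profile} can be
strict.

\begin{example}\label{ex:digits}
Let $N=Q=1$. Let $E$ consist of the numbers $1+\sum_{j\ge1}e_j2^{-j}$ with
$e_j\in\{0,1\}$, where $e_j=0$ whenever $3\cdot2^i<j\le4\cdot2^i$ for some
$i\ge0$. We claim that
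\[
 \dH E=\frac12,\qquad\dP E=\frac23,\qquad\D_{1/2}(E)=\frac{2-\sqrt2}4.
\]
Let $b(j)$ be the number of free digits among the first $j$. If $j=3\cdot2^ix$,
then $b(j)=3\cdot2^i\varphi(x)+O(1)$, where $\varphi(2x)=2\varphi(x)$ and
\[
 \varphi(x)=\min\{x-\tfrac13,\tfrac23\}\qquad(\tfrac23\le x\le\tfrac43).
\]
The uniform measure gives mass $\asymp2^{-b(j)}$ to $B(t,2^{-j})$ for all
$t\in E$. This yields the first two values. The set $E$ is covered by
$\lesssim2^{b(j)}$ intervals of length less than $2^{-j}$. By the Borel--Cantelli
lemma, every finite measure $\mu$ on $E$ therefore satisfies
$\mu(B(t,2^{-j}))\ge j^{-2}2^{-b(j)}$ for $\mu$-almost every $t$ and all large
$j$. Hence the profile is computed by the uniform measure:
\[
 \D_{1/2}(E)=\max_{2/3\le x\le4/3}\ \inf_{x'\ge x}\frac{\varphi(x')-x/2}{x'}.
\]
For $x\le1$, the infimum is attained at $x'=x$ or at $x'=4/3$, and it equals
$\min\{\frac12-\frac1{3x},\frac12-\frac{3x}8\}$. For $x\ge1$ it is at most $1/8$.
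The maximum occurs at $x=2\sqrt2/3$ and has the stated value.
\end{example}

\subsection{Linear fractional stable fields}

\begin{lemma}\label{lem:smooth-kernel}
Let $g$ be continuously differentiable on $\R^N\setminus\{0\}$, with
$g(\delta_ru)=r^{-\beta}g(u)$. Then
\[
 \int|g(t-u)-g(t'-u)|^\alpha\,du\lesssim\rho(t,t')^\kappa
 \qquad(t,t'\in\R^N).
\]
\end{lemma}

\begin{proof}
By translation and scaling we may assume that $t'=0$ and $\rho(t,0)=1$. The
integral over $\rho(u,0)\le2$ is bounded, because $\alpha\beta<Q$. If
$\ell=\rho(u,0)>2$, rescale by $\delta_{1/\ell}$ and apply the mean value
theorem. Since all $a_i\ge1$, this gives
$|g(t-u)-g(-u)|\lesssim\ell^{-\beta-1}$. The remaining integral converges because
$\alpha(\beta+1)=Q+\alpha(1-H)>Q$.
\end{proof}

If $g\ne0$ is as in the lemma, then $G(t,u)=g(t-u)-g(-u)$, with $g(0)=0$,
satisfies (G1) and (G2) on $T=\R^N\setminus\{0\}$. This covers the field
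\eqref{eq:lfsf}. For $N=1$ and $H<1/\alpha$, it covers every nonzero kernel
$g(u)=c_+u_+^{H-1/\alpha}+c_-u_-^{H-1/\alpha}$ of linear fractional stable
motion. It also covers the operator scaling moving averages of \cite{BMS} that
have a diagonal scaling matrix and a singular kernel of class $C^1$ away from the
origin. In that case the dimensions refer to $\rho$.

\begin{proof}[Proof of Corollary~\ref{cor:lfsf}]
A ball $E$ has $\dH E=\dP E=N>\kappa\ge mH$ and $\D_\kappa(E)=N-\kappa$. Apply
Theorem~\ref{thm:main} and Corollary~\ref{cor:regular} to the countably many
balls in $T$ with rational centre and radius. Every open subset of $T$ is a union
of such balls.
\end{proof}

\subsection{The heat equation with stable noise}
Let $X$ be the $\R^d$-valued mild solution of
\[
 \partial_sX=\tfrac12\Delta X+\dot M\quad\text{on }T=(0,\infty)\times\R^n,
 \qquad X(0,\cdot)=0.
\]
We use the parabolic metric, so that $(a_i)=(2,1,\dots,1)$ and $Q=n+2$.
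Approximate limits are taken in space-time. Chong, Dalang and Humeau \cite{CDH}
studied the continuity and unboundedness of the sections of such solutions. For
Gaussian noise and $n=1$, Mueller and Tribe \cite{MT} showed that points are hit
exactly when $d<6$. For stable noise there is no critical value of $d$.

\begin{corollary}\label{cor:heat}
Suppose that
\[
 \frac{n+2}{n+1}<\alpha<\min\Bigl\{2,\frac{n+2}n\Bigr\},\qquad d\ge2,
\]
and fix $x\in\R^n$. Almost surely, $s\mapsto X^*(s,x)$ takes every value in
$\R^d$. Moreover, for almost every $y\in\R^d$, the space-time level set $T_y$ has
parabolic Hausdorff dimension $\alpha n$, and $\{s>0:X^*(s,x)=y\}$ has Euclidean
Hausdorff dimension $n(\alpha-1)/2$.
\end{corollary}

\begin{proof}
Let $g$ be the heat kernel, extended by zero to nonpositive times. It is smooth
away from the origin and parabolically homogeneous of degree $-n$. Thus $\beta=n$
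and $H=(n+2)/\alpha-n$, and the assumption on $\alpha$ gives $0<H<1$. The kernel
of the mild solution is $G(t,u)=g(t-u)\ind_T(u)$. It lies in $L^\alpha$ because
$\alpha<(n+2)/n$. Condition (G1) follows from Lemma~\ref{lem:smooth-kernel}, and
(G2) holds with $G_0=0$.

Here $\kappa=n+2-\alpha n<2$. Apply Theorem~\ref{thm:main} and
Proposition~\ref{prop:profile} to $T$ and to $(0,\infty)\times\{x\}$, whose
parabolic dimensions are $n+2$ and $2$. Their profiles are $\alpha n$ and
$n(\alpha-1)$. On a time line, Euclidean dimension is half of parabolic
dimension.
\end{proof}

\end{document}
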